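\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Uniqueness and stability of bistable invasion fronts for non-monotone delayed equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study invasion fronts of the equation $u_t=u_{xx}-u+f(u(t-\tau,x))$ with a bistable non-monotone birth function $f$. We prove uniqueness of the speed and of the profile, and nonlinear exponential stability with asymptotic phase, in two situations which allow every delay. In the first one, $f$ arises from a monostable function satisfying the Diekmann--Kaper condition by adding a small Allee threshold, the smallness being independent of $\tau$. This covers the Nicholson birth function for all growth rates. In the second one, the slope of $f$ behind the front satisfies an explicit inequality. The profile need not be monotone or convergent, and the positive equilibrium may be unstable. The proofs rest on a lower bound for the real part of an Evans function which is uniform in the delay.
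\end{abstract}

\section{Introduction and main results}

This work is concerned with traveling waves of the Mackey--Glass type equation
\begin{equation}\label{eq}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+f(u(t-\tau,x)),\qquad u\ge0,\ x\in\R,\ \tau>0,
\end{equation}
whose birth function is bistable:

\medskip\noindent
{\bf (B)} $f:[0,\infty)\to[0,\infty)$ is of class $C^{1,\gamma}$, $f(0)=0$ and $f'(0)<1$. There are $0<e_2<e_3$ such that $f(u)<u$ on $(0,e_2)\cup(e_3,\infty)$ and $f(u)>u$ on $(e_2,e_3)$.

\medskip\noindent
A \emph{semi-wavefront} is a bounded positive solution $u=\phi(x+ct)$ with $\phi(-\infty)=0$ and $\liminf_{z\to+\infty}\phi(z)>e_2$. We consider only invasions, that is, $c>0$. The profile solves
\begin{equation}\label{pr}
\phi''(z)-c\phi'(z)-\phi(z)+f(\phi(z-h))=0,\qquad h=c\tau .
\end{equation}

For increasing $f$ the comparison principle holds, and the theory of Fife and McLeod \cite{FM} extends to (\ref{eq}): the wave exists, is unique and is stable \cite{Sch,SZ}. For non-monotone $f$, the known results concern existence and shape. Trofimchuk and Volpert \cite{TV} continued the monotone wave with respect to $\tau$ for unimodal nonlinearities, and showed that it may start to oscillate. Alfaro, Ducrot and Giletti \cite{ADG} constructed a semi-wavefront for every delay, and found cases where it does not converge at $+\infty$. Uniqueness was left open in \cite{TV} and is described as very difficult in \cite{HKNT}. We know of no stability theorem for these waves. The question matters in ecology: in discrete-time models, an Allee effect together with overcompensation can make the invasion speed fluctuate \cite{Sul}.

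We divide the range of $f$ into a part where it increases, however steeply, and an invariant part containing the wake of the wave:

\medskip\noindent
{\bf (W)} There are $\kappa\in(e_2,e_3)$, $M\ge e_3$ and $\beta>0$ such that $f'\ge0$ on $[0,\kappa]$, while $\kappa<f\le M$ and $|f'|\le\beta$ on $[\kappa,M]$.

\medskip\noindent
A semi-wavefront will be called a \emph{front} if its profile takes some value from $[e_2,\kappa]$ exactly once. By \cite[Theorem 2.3]{ADG}, if {\bf (B)}, {\bf (W)} and
\[
\mbox{\bf (I)}\qquad \int_0^{e_3}(f(u)-u)\,du>0
\]
hold, then for each $\tau>0$ there is a semi-wavefront with $c>0$ which crosses $e_2$ exactly once. Thus fronts exist. Every front takes the value $\kappa$ exactly once (Lemma \ref{shape}), and we normalize it by $\phi(0)=\kappa$.

Since the wake may be unstable, perturbations are measured with a weight, as in \cite{Sat}. We call a front \emph{stable} if there are $\eta_1,\sigma,\varepsilon,C>0$ with the following property. Let $u_0:[-\tau,0]\times\R\to[0,M]$ be uniformly continuous, with
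\begin{equation}\label{adm}
u_0(s,x)\ge\kappa\quad\mbox{for } x+cs\ge1,
\end{equation}
\[
\varepsilon_0:=\sup_{s,x}\frac{|u_0(s,x)-\phi(x+cs)|}{1+e^{\eta_1(x+cs)}}\le\varepsilon .
\]
Then there is $z_\infty$, $|z_\infty|\le C\varepsilon_0$, such that the solution with initial datum $u_0$ satisfies
\begin{equation}\label{conv}
|u(t,x)-\phi(x+ct+z_\infty)|\le C\varepsilon_0e^{-\sigma t}\bigl(1+e^{\eta_1(x+ct)}\bigr),\qquad t\ge0,\ x\in\R .
\end{equation}
The perturbation need not be small far behind the front. The convergence is uniform on the half-lines $x+ct\le\sigma t/(2\eta_1)$.

In the non-monotone \emph{monostable} theory, uniqueness \cite{DK,AGT} and stability \cite{LM,Sol} are usually proved under the Lipschitz condition of Diekmann and Kaper. We use its strict form:

\medskip\noindent
{\bf (DK)} $g\in C^1[0,M]$, $g(0)=0$, $0<g\le M$ on $(0,M]$, and $g$ has exactly one positive fixed point. Moreover, $\rho:=g'(0)>1$ and $|g'(u)|<\rho$ for $u\in(0,M]$.

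\medskip\noindent
We say that $f$ is a \emph{$\theta$-modification} of $g$ if it satisfies {\bf (B)} and
\[
f\le g\ \mbox{ on }[0,M],\qquad f'\ge0\ \mbox{ on }[0,\theta],\qquad |f-g|+|f'-g'|\le\theta\ \mbox{ on }[\theta,M].
\]
No bound is imposed on the slope of $f$ below $\theta$. Our first result shows that {\bf (DK)} also suffices in the bistable case when the Allee threshold is small.

\begin{thm}\label{T1}
Let $g$ satisfy {\bf (DK)}. There is $\theta_0>0$, depending only on $g$, such that every $\theta$-modification $f$ of $g$ with $\theta\le\theta_0$ satisfies {\bf (W)} and has the following property. For every $\tau>0$, equation (\ref{eq}) has exactly one semi-wavefront with positive speed, up to translation. This semi-wavefront is a stable front. Moreover, (\ref{conv}) holds without the restriction (\ref{adm}), so that $u_0$ may have compact support.
\end{thm}

The second result is explicit and does not require $f$ to be close to a monostable function. Set
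\[
R(c)=\max_{x\ge0}\,(1+cx-x^2)e^{xc\tau}\ \ge\ 1 .
\]
This is the value of $g'(0)$ for which the monostable equation has linear spreading speed $c$. It increases with $c$.

\begin{thm}\label{T2}
Assume {\bf (B)} and {\bf (W)}, and let $\tau>0$. Up to translation, (\ref{eq}) has at most one front whose speed satisfies $R(c)\ge8\beta$. Every such front is stable.
\end{thm}

These theorems do not settle the problem for all $f$. The stability obtained is local, negative speeds are not treated, and the constant $8$ is not optimal. Our method always needs $\beta<R(c)$; in Theorem \ref{T1} the ratio $\beta/R(c)$ may be arbitrarily close to $1$.

The monostable arguments bound a perturbation by a solution of the equation with coefficient $|f'|$. They cannot work here, because the translation mode is neutral and that majorant grows. Nor is the variational equation self-adjoint in a weighted space, since the delay acts as a shift. We split an Evans function $\E(\lambda)$ at the level $\kappa$ and compare two quantities which vanish to the same order at $\lambda=0$. The increasing part of $f$ gives a gain in $\Re\E$, whatever its shape (Lemma \ref{gain}). The wake causes a loss which is controlled by the same function of $\lambda$ (Lemma \ref{loss}). Neither estimate degenerates as $\tau\to\infty$. The domination of signed series used for the wake is familiar from the theory of hard-core gases \cite{SS}.

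Section \ref{S2} contains applications. Section \ref{S3} studies the variational equation, and Section \ref{S4} excludes unstable eigenvalues. The two theorems are proved in Section \ref{S5}.

\section{Two biological models and one explicit criterion.}\label{S2}

\subsection{Nicholson's blowflies with an Allee effect.}
Let
\[
f(u)=\rho ue^{-u}\,\frac{u}{u+\epsilon},\qquad \rho>1 .
\]
The function $g(u)=\rho ue^{-u}$ satisfies {\bf (DK)} with any $M>\rho/e$. The quotient $f(u)/u$ is strictly log-concave, so for small $\epsilon$ it equals $1$ at exactly two points. Hence, given a small $\theta$, $f$ is a $\theta$-modification of $g$ for all small $\epsilon$.

By Theorem \ref{T1}, for each $\rho>1$ there is $\epsilon_0$ such that, for $\epsilon\le\epsilon_0$ and every delay, the invasion wave is unique and stable. This includes $\rho>e^2$, when $e_3$ is unstable for large $\tau$. Lemma \ref{speed} also shows that $R(c)\to\rho$ as $\epsilon\to0$. In other words, the speed approaches the monostable one, as expected for a cut-off \cite{BD}.

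\subsection{Unimodal birth functions and strong recruitment.}

\begin{cor}\label{C}
Assume {\bf (B)}, {\bf (W)} and {\bf (I)}. Suppose that either $\beta\le1/8$, or $f\ge512\beta^2\theta$ on $[\theta,M]$ for some $\theta\in(0,\kappa]$. Then, for every $\tau>0$, equation (\ref{eq}) has exactly one front up to translation, and this front is stable.
\end{cor}

\begin{proof}
It suffices to show that every front satisfies $R(c)\ge8\beta$. This is clear in the first case. In the second, we use the notation of Section \ref{S3} and put $F=512\beta^2\theta$. Evaluating $\phi=\K f(\phi)$ at the point where $\phi=\theta$ gives $\theta\ge Fe^{-\nu h}/(2m\nu)$. Taking $x=\nu/2$ in the definition of $R(c)$ gives $R(c)\ge\frac12m\nu e^{\nu h/2}$. Since $m\nu\ge1$, we get $R(c)^2\ge F/(8\theta)=64\beta^2$.
\end{proof}

For instance, let $f$ be unimodal as in \cite[Theorem 2.1]{TV}, with critical point $\kappa$, and let $|f'|\le1/8$ on $[\kappa,f(\kappa)]$. Then {\bf (W)} holds with $M=f(\kappa)$. So the monotone waves found in \cite{TV}, and the oscillating fronts for larger delays, are stable and unique among fronts.

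\section{Variational equation along a front.}\label{S3}

Throughout, {\bf (B)} and {\bf (W)} hold. We write $m=\sqrt{1+c^2/4}$, $\nu=c/2+m$ and $v_h=v(\cdot-h)$. A bounded solution of (\ref{pr}) satisfies $\phi=\K f(\phi)$, where
\begin{equation}\label{K}
(\K F)(z)=\frac1{2m}\int_\R e^{c(z-s)/2-m|z-s|}F(s-h)\,ds .
\end{equation}
In particular, $|\phi'|\le\nu\phi$. The substitution $x=\nu-\alpha$ gives
\[
R(c)=\max_{0<\alpha<2m}\alpha(2m-\alpha)e^{(\nu-\alpha)h}.
\]
The maximum is attained at the point $\alpha_*\le m$ determined by
\begin{equation}\label{star}
\alpha_*(2m-\alpha_*)h=2m-2\alpha_* .
\end{equation}
Put $\eta=\nu-\alpha_*\ge c/2$. Then $\K1=1$ and $\K e^{\eta z}=e^{\eta z}/R(c)$.

Consider the equation
\begin{equation}\label{var}
v''-cv'-(1+\lambda)v+e^{-\lambda\tau}b(z)v_h=0,\qquad \Re\lambda\ge0 .
\end{equation}
The Dirichlet Green function of $-\partial_z^2+c\partial_z+1+\lambda$ on a half-line is the Laplace transform of a positive heat kernel. Its modulus is therefore bounded by the kernel in (\ref{K}). Consequently, the Dirichlet problem for (\ref{var}), also with a right-hand side, is uniquely solvable by contraction in two cases:
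\begin{itemize}
\item[(a)] on $(-\infty,z_1]$, in the uniform norm, if $|b|\le b_0<1$ there;
\item[(b)] on $[0,\infty)$, in the norm $\sup|v|e^{-\eta z}$ and with $v$ prescribed on $[-h,0]$, if $b$ is bounded and $|b|\le\beta<R(c)$ on $[h,\infty)$.
\end{itemize}
In case (a), if $\lambda=0$ and $b\ge0$, a nonnegative boundary value gives a nonnegative solution.

\subsection{The shape of the profile.}

\begin{lem}\label{shape}
After a translation, the profile of a front satisfies $\phi(0)=\kappa$, $\phi'>0$ on $(-\infty,0]$, and $\kappa<\phi\le M$ on $(0,\infty)$.
\end{lem}

\begin{proof}
From $\phi=\K f(\phi)$ we get $\sup\phi\le\max_{[0,\sup\phi]}f$, whence $\phi\le M$. Similarly, $l=\liminf_{+\infty}\phi$ satisfies $l\ge\min_{[l,M]}f$, whence $l>\kappa$.

Let $\phi(z_1)\in[e_2,\kappa]$ be a value taken only once. For $t>0$, the difference $D_t=\phi-\phi(\cdot-t)$ solves (\ref{var}) on $(-\infty,z_1]$ with $\lambda=0$ and a nonnegative coefficient. This coefficient is at most $b_0<1$ on some $(-\infty,-L]$, with $L$ independent of $t$. The set of $t$ for which $D_t>0$ on $[-L,z_1]$ is open and contains all large $t$. It is closed in $(0,\infty)$ by (a), the strong maximum principle and $D_t(z_1)>0$. Hence $\phi'\ge0$ on $(-\infty,z_1]$. By the strong maximum principle, $\phi'>0$ on $(-\infty,z_1)$.

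Let $z_0\ge z_1$ be the first critical point, if there is one. It remains to exclude the case $l_0:=\inf_{[z_0,\infty)}\phi\le\kappa$. In that case $l_0$ is attained at a point $z_2$ with $\phi'(z_2)=0\le\phi''(z_2)$, so that $f(\phi(z_2-h))\le l_0$. If $l_0>e_2$, then $f>l_0$ on $[l_0,M]$, and therefore $\phi(z_2-h)<l_0$. If $l_0=e_2$, then $z_2=z_1$ and the same inequality is evident. Thus $z_2-h<z_0$, and $f(\phi_h)$ is nondecreasing on $(-\infty,z_2]$. On this half-line $\psi=\phi'$ is bounded, nonzero, satisfies $-\psi''+c\psi'+\psi\ge0$, and vanishes at $z_2$. Hopf's lemma gives $\phi''(z_2)<0$, a contradiction.
\end{proof}

From now on $\phi$ is a front with $\beta<R(c)$, and
\[
b=f'(\phi_h),\qquad \psi=\phi',\qquad \Psi=\psi/\psi(0).
\]
Then $b\ge0$ on $(-\infty,h]$, $|b|\le\beta$ on $[h,\infty)$, and $b(-\infty)<1$. Equation (\ref{var}) is the eigenvalue problem for $\phi$.

\subsection{The Evans function.}
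For $\Re\lambda\ge0$ set
\[
k=\sqrt{m^2+\lambda},\qquad \delta=k-m,\qquad \zeta=e^{-\lambda\tau-\delta h},\qquad \xi=e^{-\nu h}\zeta ,
\]
\[
d=\Re\delta,\qquad a=1-\tfrac12(|\zeta|+\Re\zeta),\qquad G=2a+d/m .
\]
Since $\Re k^2\ge m^2$, we have
\begin{equation}\label{basic}
d\ge0,\qquad |\delta|^2\le2d(m+d),\qquad |\zeta|\le1,\qquad 0\le 1-\Re\zeta\le2a\le2 .
\end{equation}
Thus $G>0$ for $\lambda\ne0$, and $G\ge\lambda/(3m^2)$ for small $\lambda>0$. The superscript $0$ will indicate the value at $\lambda=0$.

The substitution $v=e^{(c/2+k)z}y$ turns (\ref{var}) into the first of the mutually adjoint equations
\begin{equation}\label{yw}
y''+2ky'+\xi b\,y_h=0,\qquad w''-2kw'+\xi\,(bw)(z+h)=0 .
\end{equation}
The functions $y=\exp(-\int_0^zP)$, $z\le0$, and $w=\exp\int_0^zQ$, $z\ge0$, solve (\ref{yw}) provided that
\begin{align}
P(z)&=\xi\int_0^\infty e^{-2ks}\,b(z-s)\exp\Bigl(\int_{z-s-h}^zP\Bigr)ds,\label{P}\\
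Q(z)&=\xi\int_0^\infty e^{-2ks}\,b(z+s+h)\exp\Bigl(\int_z^{z+s+h}Q\Bigr)ds .\label{Q}
\end{align}
We solve these equations by expanding in powers of $b$. The term of degree $n$ is an integral of numbers
\[
\omega=\zeta^ne^{-2\delta\ell},\qquad \ell\ge0,
\]
against a real measure independent of $\lambda$. This measure is a positive one multiplied by a product of $n$ values of $b$. Note that $|\omega|\le1$ and $\omega^0=1$. If $b\ge0$ and $\lambda=0$, induction on the degree shows that the partial sums are bounded by any nonnegative solution of the same equation.

The function $\nu-\psi'/\psi$ is a nonnegative solution of (\ref{P}) at $\lambda=0$. To see this, integrate $(e^{2mz}y')'=-e^{2mz-\nu h}b\,y_h$ from $-\infty$, with $y=\psi e^{-\nu z}$. Hence the series for $P$ converges, and
\begin{equation}\label{dom}
|P|\le P^0\le\nu-\psi'/\psi .
\end{equation}

The series for $Q$ is dominated by the one with $b\equiv\beta$. At $\lambda=0$, the sum of the latter is the least fixed point $\alpha$ of
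\[
\Theta(x)=\beta e^{(x-\nu)h}/(2m-x),\qquad 0\le x<2m .
\]
This point exists because $\min\Theta(x)/x=\Theta(\alpha_*)/\alpha_*=\beta/R(c)<1$. Put
\[
p_1=\alpha h,\qquad p_2=\frac{\alpha}{2m-\alpha},\qquad p=p_1+p_2=\Theta'(\alpha)<1 .
\]
Since $\Theta$ is increasing and log-convex, $\alpha\le\Theta(\alpha_*)$ and $\Theta(t\alpha)\ge\alpha e^{p(t-1)}$. Consequently
\begin{equation}\label{p}
|Q|\le\alpha\le\frac{\beta}{R(c)}\,\alpha_*,\qquad pe^{1-p}\le\frac{\beta}{R(c)} .
\end{equation}

\begin{lem}\label{evans}
For $\Re\lambda\ge0$ there is a unique continuous function $V_\lambda=O(1+e^{\eta z})$ with $V_\lambda(0)=1$ which solves (\ref{var}) for $z\neq0$. Every continuous solution for $z\ne0$ with this growth is a multiple of $V_\lambda$. The function $V_\lambda$ extends analytically to a neighbourhood of $\lambda=0$, and $V_0=\Psi$. The Evans function $\E(\lambda):=V_\lambda'(0-)-V_\lambda'(0+)$ is given by
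\begin{equation}\label{E}
\E(\lambda)=2k-P(0)-Q(0)-\xi\int_0^hb(s)\,y(s-h)\,w(s)\,ds .
\end{equation}
\end{lem}

\begin{proof}
By (a) and the method of steps, the bounded solutions on $(-\infty,0]$ form a space of dimension at most one. It is spanned by $e^{(c/2+k)z}y$, whose modulus is at most $\Psi$ by (\ref{dom}). The continuation to $[0,\infty)$ is uniquely determined by (b). Both contractions persist for small $|\lambda|$, which gives analyticity. Uniqueness gives $V_0=\Psi$, so that $P^0=\nu-\psi'/\psi$ and $\E(0)=0$.

Extend $y$ by $y=e^{-(c/2+k)z}V_\lambda$. By (\ref{yw}), the expression
\[
wy'-w'y+2kwy-\xi\int_z^{z+h}b(s)w(s)y(s-h)\,ds
\]
is constant for $z>0$. It tends to zero at $+\infty$, because $y,y'=O(e^{-\alpha_*z})$ and $w,w'=O(e^{\alpha z})$. Evaluating it at $0+$ and using $y'(0-)=-P(0)$, we obtain (\ref{E}).
\end{proof}

\subsection{The gain ahead of the level $\kappa$ and the loss behind it.}
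Let $\mathbb D=\{B\in\mathbb C:|B-\frac12|\le\frac12\}$. This disc contains every $B$ with $\Re(1/B)\ge1$. Moreover,
\begin{equation}\label{disc}
\Re(ZB)\le\tfrac12(|Z|+\Re Z),\qquad B\in\mathbb D,\ Z\in\mathbb C .
\end{equation}

\begin{lem}\label{gain}
For $z\le0$ and $x\in[z-h,z]$,
\[
\frac{y(x)/y(z)}{y^0(x)/y^0(z)}\in\mathbb D,\qquad P^0(z)-\Re P(z)\ge\max\{0,\ aP^0(z)-d\}.
\]
\end{lem}

\begin{proof}
By (\ref{P}),
\[
1-\frac{y(z)}{y(x)}=\xi\int_x^z\!\!\int_0^\infty e^{-2kt}\,b(s-t)\,\frac{y(s-t-h)}{y(x)}\,dt\,ds .
\]
Here $s-t-h\le x$. By (\ref{dom}), the modulus of the right-hand side is therefore at most its value at $\lambda=0$. Thus $\Re(y(z)/y(x))\ge y^0(z)/y^0(x)$, which proves the first claim.

The function $r=k-P$ satisfies $r'=k^2-\xi b\,y_h/y-r^2$. Put $q=e^{-\nu h}b\,y_h^0/y^0\ge0$. By the first claim and (\ref{disc}),
\[
(\Re r)'\ge m^2-(1-a)q-(\Re r)^2 .
\]
Let $\bar r=(1-a)r^0+am=m-(1-a)P^0$. By convexity of the square,
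\[
\bar r'=(1-a)\bigl(m^2-q-(r^0)^2\bigr)\le m^2-(1-a)q-\bar r^2 .
\]
Hence $D=\Re r-\bar r$ satisfies $D'\ge-(\Re r+\bar r)D$.

Near $-\infty$ we have $b\le b_0<1\le R(c)$. As in (\ref{p}), domination by the constant coefficient $b_0$ gives $P^0\le b_0m$ there. So near $-\infty$ the function $D$ is bounded and $\Re r+\bar r\ge2(1-b_0)m$. It follows that $D\ge0$, that is, $\Re P\le(1-a)P^0+d$. Together with (\ref{dom}), this proves the lemma.
\end{proof}

\begin{lem}\label{loss}
There is $X=X(\lambda)\in[0,2]$ such that, for all $z\ge0$,
\[
|\Re Q-Q^0|\le\alpha X,\qquad |\Im Q|\le\alpha\sqrt{2X},\qquad X\le\frac{4(1+p)^2}{(1-p)^3}\,G .
\]
\end{lem}

\begin{proof}
Let $A$ be the sum of the series for $Q$ with $b\equiv\beta$. Then $A=\int\omega\,d\bar\mu$, where $\bar\mu\ge0$ has mass $\alpha$, and $Q(z)=\int\omega\,d\mu_z$ with $|\mu_z|\le\bar\mu$. Put $X=1-\Re A/\alpha$. The first two inequalities follow from $1-\Re\omega\ge0$, from $(\Im\omega)^2\le2(1-\Re\omega)$ and from the Cauchy--Schwarz inequality.

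To estimate $X$, put $\Delta=\alpha-A$, so that $\Re\Delta=\alpha X$. By (\ref{Q}),
\[
Z:=\frac A\alpha=\zeta\,e^{-h\Delta}\,\frac1{1+t},\qquad t=\frac{2\delta+\Delta}{2m-\alpha},\quad \Re t\ge0 .
\]
All three factors lie in the closed unit disc. Let $N=|1-Z|=|\Delta|/\alpha$ and $J=2|\delta|/|2k-A|$. We have $2m-\alpha\ge2m/(1+p)$ and $|2k-A|\ge2m-\alpha+2d$. With (\ref{basic}), this gives
\[
J^2\le2(1+p)^2d/m,\qquad \Re t\le(1+p)d/m+p_2X .
\]
Next, $|t/(1+t)|\le J+p_2N$, and so $N\le|1-\zeta|+p_1N+J+p_2N$. Hence
\[
N\le\frac{|1-\zeta|+J}{1-p},\qquad \Bigl|\frac t{1+t}\Bigr|\le\frac{J+p|1-\zeta|}{1-p}.
\]
Also,
\[
1-|Z|^2\le(1-|\zeta|^2)+2p_1X+2\Re t+|t/(1+t)|^2 .
\]
Since $2X=N^2+1-|Z|^2$, we arrive at
\[
(1-p)X\le\frac{1-|\zeta|^2}2+(1+p)\frac dm+\frac{(|1-\zeta|+J)^2+(J+p|1-\zeta|)^2}{2(1-p)^2}.
\]
Now use $(x+J)^2\le4x^2+\frac43J^2$ and $(J+px)^2\le(1+p)(J^2+px^2)$, together with $|1-\zeta|^2+1-|\zeta|^2=2(1-\Re\zeta)\le4a$. We obtain
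\[
(1-p)^3X\le(4+p+p^2)\,2a+\Bigl[\bigl(\tfrac73+p\bigr)(1+p)^2+(1+p)(1-p)^2\Bigr]\frac dm\le4(1+p)^2G .\qedhere
\]
\end{proof}

\section{Absence of unstable eigenvalues.}\label{S4}

We shall verify the following property under the hypotheses of each theorem:

\medskip\noindent
{\bf (E)} $\Re\E(\lambda)>0$ whenever $\Re\lambda\ge0$, $\lambda\neq0$; and $\E'(0)>0$.

\medskip\noindent
Let $\mu$ be the positive measure $e^{-\nu h}b(s)y^0(s-h)w^0(s)\,ds$ on $[0,h]$, and let $|\mu|$ be its mass. The identity $\E(0)=0$ says that
\begin{equation}\label{mass}
P^0(0)+|\mu|=2m-Q^0(0)\in[2m-\alpha,\,2m+\alpha].
\end{equation}

\subsection{The case $R(c)\ge8\beta$.}

\begin{pro}\label{P2}
If $R(c)\ge8\beta$, then $\Re\E(\lambda)\ge0.16\,mG$ for $\Re\lambda\ge0$. In particular, {\bf (E)} holds.
\end{pro}

\begin{proof}
Since $\frac1{20}e^{19/20}>\frac18$, (\ref{p}) gives $p<1/20$. Hence $X\le5.2\,G$ and $\alpha\le2mp_2\le m/10$. Put $B(s)=y(s-h)/y^0(s-h)\in\mathbb D$ and $I(s)=\int_0^s(Q-Q^0)$. Subtracting $\E(0)=0$ from (\ref{E}), we find
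\[
\Re\E=2d+(P^0-\Re P)(0)-(\Re Q-Q^0)(0)+\int\bigl(1-\Re(\zeta Be^{I})\bigr)\,d\mu .
\]
By Lemma \ref{loss}, $|\Re I|\le p_1X\le0.1$ and $|\Im I|\le p_1\sqrt{2X}$.

The function $\varphi\mapsto(1-|\zeta|\cos^2(\varphi/2))^{1/2}$ is $\frac12$-Lipschitz and equals $\sqrt a$ at $\varphi=\arg\zeta$. Using (\ref{disc}) with $Z=\zeta e^I$, we therefore get
\[
1-\Re(\zeta Be^I)\ge a-\sqrt a\,|\Im I|-(e^{p_1X}-1)\ge a-p_1\sqrt{GX}-1.06\,p_1X\ge a-8p_1G .
\]
Lemma \ref{gain} and (\ref{mass}) now yield
\begin{align*}
\Re\E&\ge d+a(2m-\alpha)-\alpha X-8p_1G(2m+\alpha)\\
&\ge mG\,(1-11.4\,p_2-16.8\,p_1)\ge0.16\,mG .\qedhere
\end{align*}
\end{proof}

\subsection{The case of a small Allee threshold.}
Let $g$ satisfy {\bf (DK)}. Fix $\kappa>0$ so small that $g'>1$ on $[0,\kappa]$ and $g>\kappa$ on $[\kappa,M]$. The difference quotients of $g$ on the compact set $[\kappa,M]\times[0,M]$ are smaller than $\rho$ in modulus. Hence there is $\beta<\rho$ such that, for small $\theta$, every $\theta$-modification $f$ satisfies {\bf (W)} and
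\begin{equation}\label{sec}
|f(u)-f(v)|\le\beta|u-v|,\qquad u\in[\kappa,M],\ v\in[0,M].
\end{equation}
Also $e_2<\sqrt\theta<\kappa$ for small $\theta$. Finally, {\bf (I)} holds for small $\theta$, because $e_3$ tends to the positive fixed point of $g$.

\begin{lem}\label{speed}
Every semi-wavefront with $c>0$ satisfies $R(c)\le\rho$. As $\theta\to0$, we have $R(c)\to\rho$ uniformly in $f$, $\tau$ and the semi-wavefront. For small $\theta$, every semi-wavefront with $c>0$ is a front.
\end{lem}

\begin{proof}
As in Lemma \ref{shape}, $\phi\le M$. Since $\phi(-\infty)=0$, we have $f(\phi)\le b_0\phi+Ce^{\eta z}$ with $b_0<1$. Iterating $\phi\le b_0\K\phi+Ce^{\eta z}$ shows that $\sup\phi e^{-\eta z}$ is finite. Then $\phi\le\rho\K\phi$ gives $R(c)\le\rho$. As $R(c)\ge\max\{1+c^2/4,\frac34e^{h/2}\}$, both $c$ and $h$ are bounded in terms of $\rho$.

Take any sequence $\theta_n\to0$, with modifications $f_n$, delays $\tau_n$, semi-wavefronts $\phi_n$ and points $z_n$ such that $\phi_n(z_n)=\sqrt{\theta_n}$. Recall that $|\phi_n'|\le\nu_n\phi_n$. Along a subsequence, $(c_n,h_n)\to(c,h)$ and $\phi_n(\cdot+z_n)/\sqrt{\theta_n}\to\Phi>0$ in $C^1_{loc}$. Let $R\le\rho$, $\eta$ and $\K$ correspond to $(c,h)$. Fatou's lemma gives $\Phi\ge\rho\K\Phi$. Thus $W=\Phi e^{-\eta z}$ satisfies
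\[
W\ge(\rho/R)\,\pi*W\ge\pi*W .
\]
Here $\pi$ is the kernel of $\K$ multiplied by $Re^{-\eta z}$. It is a positive probability density. Its mean is zero, because $\eta$ is a critical point in the definition of $R$.

The random walk with step $\pi$ is recurrent by the Chung--Fuchs theorem \cite{CF}. So the positive continuous superharmonic function $W$ is constant. Hence $R=\rho$. Since $\rho>1$, we have $\eta>0$, and so $\Phi'(0)>0$. Thus, for small $\theta$, $\phi'>0$ wherever $\phi=\sqrt\theta$, and this value is taken only once.
\end{proof}

\begin{pro}\label{P1}
There is $\theta_0>0$, depending only on $g$, such that for $\theta\le\theta_0$ and all $\tau>0$ every front satisfies $\beta<R(c)$ and {\bf (E)}.
\end{pro}

\begin{proof}
By Lemma \ref{speed}, for small $\theta$ the numbers $c$ and $h$ are bounded, and $\beta/R(c)$ stays away from $1$. By (\ref{star}), $1/\alpha_*\le h+1$. So (\ref{p}) gives $\alpha_*-\alpha\ge2\delta_0$ and keeps $p$ away from $1$. Here and below, $\delta_0,c_1,C_1>0$ depend only on $g$.

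For real functions $F$ on $[-h,0]$ and $q$ on $[0,h]$, define
\[
\Lambda(F,q)=F'(0)+\Bigl(m-\frac c2-q(0)\Bigr)F(0)-\int_0^hb(s)F(s-h)\exp\Bigl(-\nu s+\int_0^sq\Bigr)ds .
\]
This is linear in $F$, and nonincreasing in $q$ when $F\ge0$. It decreases if $F$ is replaced by a larger function with the same value at $0$. Let $U=|V_\lambda|$ on $(-\infty,0]$. Formula (\ref{E}) shows that
\begin{equation}\label{L1}
\Re\E(\lambda)\ge\Lambda(U,\Re Q),\qquad \Lambda(\Psi,Q^0)=0 .
\end{equation}
By Lemma \ref{loss} and (\ref{mass}),
\begin{equation}\label{L2}
\Lambda(\Psi,\Re Q)\ge-\alpha X-(e^{p_1X}-1)|\mu|\ge-C_1G .
\end{equation}

Let $L>0$ be a number to be chosen, and put $\varsigma=\rho+\theta-R(c)>0$. For $z\le0$ we have $\phi(z)\ge\kappa e^{\nu z}$. So for $\theta$ small, depending on $L$,
\[
\tfrac12\le b\le R(c)+\varsigma\ \mbox{ on }[-L-1,h],\qquad \varsigma(L+h)^2\le1,\qquad \varsigma h\le\delta_0 .
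\]
By (\ref{P}), $P^0$ is then bounded below on $[-L,0]$ by a positive constant depending only on $g$. By Lemma \ref{gain},
\[
(\log(U/\Psi))'=d+P^0-\Re P\ge\max\{d,aP^0\}.
\]
This is nonnegative on $(-\infty,0]$ and at least $c_1G$ on $[-L,0]$. Hence
\begin{equation}\label{L3}
U\le(1-\chi)\Psi\ \mbox{ on }(-\infty,-L],\qquad \chi:=1-e^{-c_1LG}.
\end{equation}

Consider $F_*=e^{\eta z}(1-\varsigma z^2)$, which is nonnegative on $[-L-h,0]$. The number $\eta$ is a double zero of $1+cx-x^2-R(c)e^{-xh}$, and the second derivative of this function is at most $-2$. Therefore, on $[-L,0]$,
\[
-F_*''+cF_*'+F_*-b\,(F_*)_h\ge2\varsigma e^{\eta z}-\varsigma (F_*)_h\ge0 .
\]
Taking the real part in the Riccati equation for $V_\lambda'/V_\lambda$ gives $-U''+cU'+U-bU_h\le0$. So
\[
D=U-(1-\chi)\Psi-\chi F_*
\]
is a subsolution on $(-L,0)$. It vanishes at $0$, and it is nonpositive on $[-L-h,-L]$ by (\ref{L3}). Since $b\ge0$ and $\Psi$ is a positive solution, the strong maximum principle excludes a positive maximum of $D/\Psi$. Thus $D\le0$, and
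\begin{equation}\label{L4}
\Lambda(U,\Re Q)\ge(1-\chi)\Lambda(\Psi,\Re Q)+\chi\Lambda(F_*,\Re Q).
\end{equation}

Next, $\Re Q\le\alpha<\alpha_*$, and $R(c)e^{-\eta h}h=2m-2\alpha_*$ by (\ref{star}). Hence
\[
\Lambda(F_*,\Re Q)\ge2m-\alpha_*-\alpha-(R(c)+\varsigma)e^{-\eta h}h\ge\alpha_*-\alpha-\varsigma h\ge\delta_0 .
\]
Finally, $(1-\chi)c_1LG\le\chi$. Choosing $L=2C_1/(c_1\delta_0)$, we deduce from (\ref{L1}), (\ref{L2}) and (\ref{L4}) that
\[
\Re\E(\lambda)\ge\chi\delta_0-(1-\chi)C_1G\ge\tfrac12\delta_0\bigl(1-e^{-c_1LG}\bigr).
\]
This implies {\bf (E)}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}.}\label{S5}

Write $\mathcal Lv=v''-cv'-v+bv_h$. Differentiating (\ref{var}) at $\lambda=0$, we see that $v_1=\psi(0)\,\partial_\lambda V_\lambda|_{\lambda=0}$ satisfies
\begin{equation}\label{gen}
\mathcal Lv_1=\psi+\tau b\psi_h\quad(z\ne0),\qquad v_1(0)=0,\qquad v_1=O(1+e^{\eta z}).
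\end{equation}
By Lemma \ref{evans}, it is the only continuous solution of (\ref{gen}). Moreover,
\begin{equation}\label{jump}
v_1'(0-)-v_1'(0+)=\psi(0)\,\E'(0).
\end{equation}

\subsection{Uniqueness of the speed and of the profile.}

\begin{pro}\label{uniq}
Fix $f$ and $\tau$. Let $\phi_1$ be a front with speed $c_1$ and $R(c_1)>\beta$. If {\bf (E)} holds for all fronts with speeds $c\ge c_1$, then $\phi_1$ is the only such front.
\end{pro}

\begin{proof}
For $c\ge c_1$ we construct a continuous function $\Phi_c$ with $\Phi_c(0)=\kappa$ which solves
\begin{equation}\label{sh}
\Phi''-c\Phi'-\Phi+f(\Phi^\sharp(z-c\tau))=0,\qquad z\ne0 .
\end{equation}
Here $\Phi^\sharp=\Phi$ on $(-\infty,0]$ and $\Phi^\sharp=\max\{\Phi,\kappa\}$ on $[0,\infty)$.

On $(-\infty,0]$ the problem is order preserving, and the increasing function $\phi_1$ is a supersolution. Monotone iteration from $\phi_1$ gives a solution with $0\le\Phi_c\le\phi_1$. The iterates have positive derivatives, by the maximum principle and because their slope at $0$ is at least $\phi_1'(0)$. So $\Phi_c'>0$ on $(-\infty,0]$.

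This is the only increasing solution with $\Phi(-\infty)=0$ and $\Phi(0)=\kappa$. Indeed, translate two such solutions so that they take the same small value at one point. They agree to the left of this point by (a), and to the right by the method of steps.

On $[0,\infty)$, the contraction (b) gives a unique solution with values in $[0,M]$, since $R(c)\ge R(c_1)>\beta$. By uniqueness and compactness, the function
\[
S(c)=\Phi_c'(0-)-\Phi_c'(0+)
\]
is continuous. By Lemma \ref{shape}, a front with speed $c$ coincides with $\Phi_c$, and then $S(c)=0$.

Conversely, let $S(c)=0$. Then $\Phi_c'(0)>0$ and $\liminf_{+\infty}\Phi_c\ge\min_{[\kappa,M]}f>\kappa$. Suppose $\Phi_c$ has a minimum $\le\kappa$ at some $z_2>0$. Then $f(\Phi_c^\sharp(z_2-h))\le\kappa$, so that $z_2<h$. Hopf's lemma leads to a contradiction as in Lemma \ref{shape}. Thus $\Phi_c>\kappa$ on $(0,\infty)$, and $\Phi_c$ is a front.

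Let $S(c_0)=0$ and $c_n\to c_0$, and put $h=c_0\tau$, $D_n=(\Phi_{c_n}-\Phi_{c_0})/(c_n-c_0)$. For $z\ne0$,
\[
D_n''-c_0D_n'-D_n+b_n(D_n)_h=\Phi_{c_n}'+\frac{f(\Phi_{c_n}^\sharp(z-h))-f(\Phi_{c_n}^\sharp(z-c_n\tau))}{c_n-c_0},
\]
where the $b_n$ are difference quotients. They are uniformly bounded and tend to $b$ almost everywhere. They are at most $b_0<1$ on a fixed half-line $(-\infty,-L]$, and $|b_n|\le\beta$ on $[h,\infty)$. The right-hand side is uniformly bounded and tends to $\psi+\tau b\psi_h$ almost everywhere.

The functions $D_n$ are uniformly bounded on $(-\infty,0]$. Otherwise, by (a), a normalized subsequence would converge to a nonzero bounded solution of $\mathcal Lv=0$ on $(-\infty,0]$ with $v(0)=0$, which is impossible by Lemma \ref{evans}. By (b), $|D_n|\le Ce^{\eta z}$ on $[0,\infty)$. Hence $D_n$ converges to the solution of (\ref{gen}), in $C^1_{loc}$ on each closed half-line. By (\ref{jump}), $S'(c_0)=\psi(0)\E'(0)>0$.

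A continuous function whose derivative is positive at each of its zeros has at most one zero. This proves the proposition.
\end{proof}

\subsection{Nonlinear stability.}

\begin{pro}\label{stab}
A front satisfying $\beta<R(c)$ and {\bf (E)} is stable. If (\ref{sec}) holds, condition (\ref{adm}) can be omitted.
\end{pro}

\begin{proof}
Write $\|v\|_s=\sup|v(z)|/(1+e^{sz})$ and $\Omega=1+e^{\eta z}$. Let $\mathcal X$ be the space of functions $v$ such that $v/\Omega$ is bounded and uniformly continuous, with the norm $\|\cdot\|_\eta$.

\smallskip\noindent
\underline{Step 1: the linear equation.} In the moving frame, the linearization
\begin{equation}\label{lin}
v_t=v_{zz}-cv_z-v+b(z)\,v(t-\tau,z-h)
\end{equation}
generates a strongly continuous semigroup $T(t)$ on $C([-\tau,0],\mathcal X)$, see \cite{Wu}. Since $b(-\infty)<1\le R(c)$ and $\beta<R(c)$, we can split $b=b_1+b_2$, where $b_2$ has compact support and
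\[
|b_1|\,\Omega_h\le\varrho\,(-\Omega''+c\Omega'+\Omega),\qquad \varrho<1 .
\]
For small $\sigma>0$, the function $e^{-\sigma t}\Omega$ is a supersolution of (\ref{lin}) with coefficient $|b_1|$. So the semigroup $T_1(t)$ associated with $b_1$ decays exponentially.

The difference of the two solutions has zero initial datum and a compactly supported forcing term. For data in the unit ball and on bounded time intervals, it is locally H\"older continuous and $O(e^{-|z|})$, uniformly. Thus $T(t)-T_1(t)$ is compact, and $T$ is quasi-compact.

By \cite[Theorem V.3.7]{EN}, the spectrum of the generator in $\Re\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and $T(t)$ decays exponentially on the complementary spectral subspace. By Lemma \ref{evans}, an eigenvalue is a zero of $\E$ and its eigenspace is spanned by $V_\lambda$. So, by {\bf (E)}, the only such eigenvalue is $0$. It is simple. Indeed, a generalized eigenfunction would give a smooth solution of (\ref{gen}), contrary to (\ref{jump}).

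Hence every solution of (\ref{lin}) whose initial datum has norm at most $\varepsilon_0$ satisfies
\begin{equation}\label{dec}
\|v(t)-z'\psi\|_\eta\le C\varepsilon_0e^{-\sigma t}\quad\mbox{for some } z',\ |z'|\le C\varepsilon_0 .
\end{equation}

\smallskip\noindent
\underline{Step 2: one time step.} Choose $\gamma_1\in(0,\gamma]$ so small that $\eta_1=\eta/(1+\gamma_1)$ satisfies
\begin{equation}\label{eta1}
\beta e^{-\eta_1h}<1+c\eta_1-\eta_1^2 .
\end{equation}
Let $W(t,z)=u(t,z-ct)$; it takes values in $[0,M]$. Suppose that $\|W(s)-\phi\|_{\eta_1}\le\varepsilon_0$ for $s\in[-\tau,0]$. Suppose also that $W\ge\kappa$ for $z\ge2$ and $t\in[-\tau,t_*]$, where $t_*$ will be fixed below.

Since $f$ is Lipschitz on $[0,M]$, we have $\|W(t)-\phi\|_{\eta_1}\le C_*\varepsilon_0$ for $t\le t_*$, where $C_*$ depends on $t_*$. The function $v=W-\phi$ solves (\ref{lin}) with a remainder bounded by $C|v(t-\tau,z-h)|^{1+\gamma_1}$. By the choice of $\eta_1$, the $\|\cdot\|_\eta$-norm of this remainder is $O(\varepsilon_0^{1+\gamma_1})$. As $\phi''$ is bounded, (\ref{dec}) shows that $\hat v=W-\phi(\cdot+z')$ satisfies
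\[
\|\hat v(t)\|_\eta\le\varepsilon(t):=C\varepsilon_0e^{-\sigma t}+C_*\varepsilon_0^{1+\gamma_1},\qquad -\tau\le t\le t_* ,
\]
after enlarging $C$ and $C_*$.

For $z\ge2+h$, both delayed values lie in $[\kappa,M]$. Hence
\[
|\hat v_t-\hat v_{zz}+c\hat v_z+\hat v|\le\beta|\hat v(t-\tau,z-h)| .
\]
By (\ref{eta1}), after decreasing $\sigma$ if necessary, $C'\varepsilon(t)e^{\eta_1z}$ is a supersolution of this inequality. For a constant $C'$ independent of $t_*$, it dominates $|\hat v|$ on $[2,2+h]$, and also initially for $z\ge2$. Therefore $\|\hat v(t)\|_{\eta_1}\le C''\varepsilon(t)$, with $C''$ independent of $t_*$. Fixing $t_*$ large and then $\varepsilon_0$ small, we obtain
\begin{equation}\label{half}
\|W(t)-\phi(\cdot+z')\|_{\eta_1}\le\varepsilon_0/2,\qquad t\in[t_*-\tau,t_*].
\end{equation}
If (\ref{sec}) holds, the lower bound on $W$ is not needed in this argument.

\smallskip\noindent
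\underline{Step 3: iteration.} We have $\phi>\kappa$ on $[1,1+h]$. So $W>\kappa$ on this interval as long as $W$ stays close to $\phi$ in $\|\cdot\|_{\eta_1}$. By (\ref{adm}), {\bf (W)} and the maximum principle, applied on successive time intervals of length $\tau$, we then have $W\ge\kappa$ for all $z\ge1$.

We can therefore apply Step 2 repeatedly, shifting the frame each time. By (\ref{half}), the $j$-th shift and the distance to the shifted wave during the $j$-th step are $O(2^{-j}\varepsilon_0)$. For small $\varepsilon_0$ the total shift is less than $1$ and $W$ stays close to $\phi$, so the hypotheses of Step 2 persist. Letting $z_\infty$ be the sum of the shifts, we obtain (\ref{conv}).
\end{proof}

\subsection{Conclusion of the proofs.}
Under the hypotheses of Theorem \ref{T2}, every front with $R(c)\ge8\beta$ satisfies {\bf (E)} by Proposition \ref{P2}. Since $R$ is increasing, Propositions \ref{uniq} and \ref{stab} prove the theorem.

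Under the hypotheses of Theorem \ref{T1}, conditions {\bf (B)}, {\bf (W)}, {\bf (I)} and (\ref{sec}) hold for small $\theta$. A front therefore exists for each $\tau>0$ by \cite[Theorem 2.3]{ADG}. By Lemma \ref{speed} and Proposition \ref{P1}, every semi-wavefront with positive speed is a front satisfying $\beta<R(c)$ and {\bf (E)}. Propositions \ref{uniq} and \ref{stab} complete the proof. \qed

\end{document}
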